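\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\wt{\widetilde}
\def\div{\operatorname{div}}

\begin{document}

\title[Homogenization of the Neumann and Robin problems with drift]{Homogenization of the Neumann and Robin problems for singularly perturbed operators with drift: principal eigenvalue and heat kernel}
\author{Claude}
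\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bounded domain $\cO\subset\R^d$, $d\ge2$, we study a non-selfadjoint second order elliptic operator $B_\eps$ with a Neumann or Robin condition. Its coefficients are locally periodic with period $\eps$, and each derivative carries a factor $\eps$. We find the leading terms, as $\eps\to0$, of the principal eigenvalue of $B_\eps$ and of the logarithm of its heat kernel. They are expressed through a Lagrangian with separate values in the interior, on the boundary, and at the boundary points with rational normal. For $d=2$, the limits exist in every $C^1$ domain for which these points form a set of zero length. For $d\ge3$, if the boundary is of class $C^3$ and its Gaussian curvature does not vanish at these points, the eigenvalue is asymptotic to an almost periodic function of $1/\eps$. This function can be nonconstant: for certain smooth periodic coefficients, the principal Robin eigenvalue in a ball of $\R^3$ has no limit.
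\end{abstract}

\maketitle

\section*{Introduction}

This work belongs to homogenization theory; see \cite{BLP,ZhKO} for background. It deals with the regime in which diffusion, drift, and reaction balance each other on the scale of the period.

\subsection{Statement of the problem}
Throughout, $d\ge2$, and $\cO\subset\R^d$ is a bounded domain with $C^1$ boundary and outer unit normal $\nu(x)$. If $f(x,y)$ is $\Z^d$-periodic in $y$, we write $f^\eps(x):=f(x,x/\eps)$. Let $B_\eps$, $0<\eps\le1$, be the operator
\begin{equation}\label{op}
B_\eps u=-\eps\div(\eps g^\eps\nabla u+b^\eps u)+\eps\langle a^\eps,\nabla u\rangle+c^\eps u\quad\text{in }\cO
\end{equation}
with the boundary condition
\begin{equation}\label{bc}
\langle\eps g^\eps\nabla u+b^\eps u,\nu\rangle+\sigma^\eps u=0\quad\text{on }\partial\cO .
\end{equation}
The coefficients are real and bounded, and $g$ is uniformly elliptic. No symmetry or centering condition is imposed, and $g,a,b,c$ are only measurable in $y$. Condition \eqref{bc} includes the Neumann, Robin, and no-flux conditions.

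Let $\lambda_\eps$ be the principal eigenvalue of $B_\eps$, that is, the one with a positive eigenfunction. Let $P_\eps(t,x,y)$ be the kernel of $e^{-tB_\eps/\eps}$, and put
\begin{equation}\label{Seps}
S_\eps(t,x,y):=-\eps\ln\bigl(\eps^dP_\eps(t,x,y)\bigr).
\end{equation}
The problem is to describe $\lambda_\eps$ and $S_\eps$ for small $\eps$.

\subsection{Main results}
A unit vector is called \emph{rational} if it is a multiple of an integer vector, and \emph{irrational} otherwise. Let $\cR$ be the set of $x\in\partial\cO$ with rational $\nu(x)$. Our answer has the form
\begin{equation}\label{answer}
S_\eps(t,x,y)=\min_{\substack{\gamma(0)=x\\ \gamma(t)=y}}\int_0^t\ell(\gamma,\dot\gamma)\,d\tau+o(1),\qquad
\lambda_\eps=\inf_{\substack{t>0\\ \gamma(0)=\gamma(t)}}\frac1t\int_0^t\ell(\gamma,\dot\gamma)\,d\tau+o(1),
\end{equation}
where $\gamma$ runs over curves in $\overline\cO$. Inside $\cO$, the function $\ell$ is the usual effective Lagrangian. On $\partial\cO\setminus\cR$ it is defined by a problem in a half-space. On $\cR$ only the values $\ell(x,0)$ matter, and they come from a second auxiliary problem.

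Our first result (Theorem~\ref{th2}) is that for $d=2$ relations \eqref{answer} hold with $\ell$ independent of $\eps$, provided that $\cR$ has zero length. Thus $\lambda_\eps$ and $S_\eps$ converge.

Our second result (Theorem~\ref{th3}) concerns $d\ge3$ and a $C^3$ boundary whose Gaussian curvature does not vanish on $\cR$. Then \eqref{answer} holds with $\ell(x,0)$, $x\in\cR$, depending periodically on $\langle x,\nu(x)\rangle/\eps$. Moreover, $\lambda_\eps=\Lambda(1/\eps)+o(1)$ with an almost periodic function $\Lambda$. In every dimension, our assumptions hold for almost every rotation of an arbitrary smooth domain.

Our third result (Theorem~\ref{thball}) shows that the difference between these two cases is real. There are smooth coefficients depending only on $x_3/\eps$, and a constant $\sigma>0$, such that in the unit ball of $\R^3$
\[
\limsup_{n\to\infty}\lambda_{1/n}<\liminf_{n\to\infty}\lambda_{1/(n+1/2)} .
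\]
We do not estimate the remainders in \eqref{answer}, and we do not treat flat pieces of the boundary with rational normal.

\subsection{Singularly perturbed spectral problems. Survey}
The Dirichlet problem for operators of the form \eqref{op} is well understood. For periodic coefficients, one divides the solution by a positive Bloch wave and obtains a standard homogenization problem. This was done by G.~Allaire and F.~Malige \cite{AM} and, in the presence of a drift, by Y.~Capdeboscq \cite{Ca}. Locally periodic coefficients were considered by G.~Allaire and R.~Orive \cite{AO} under a structural hypothesis. A.~Piatnitski and V.~Rybalko \cite{PR} proved, for general $C^1$ locally periodic coefficients, that the Dirichlet eigenvalue converges. Its limit is given by the second formula in \eqref{answer} with the interior Lagrangian alone. For the logarithmic asymptotics of periodic diffusions in $\R^d$, see J.~Norris \cite{N} and M.~Freidlin and R.~Sowers \cite{FS}.

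For reflecting boundaries and coefficients without oscillations, large deviations were studied by R.~Anderson and S.~Orey \cite{AnO}. The principal Neumann eigenvalue in this setting was treated by A.~Piatnitski, A.~Rybalko, and V.~Rybalko \cite{PRR}.

When oscillations and the Neumann condition are both present, division by a Bloch wave creates a large oscillating boundary term. The results closest to ours concern problems with one long direction. G.~Allaire, Y.~Capdeboscq, and M.~Puel \cite{ACP} solved the problem on an interval. There the answer depends on the fractional part of $1/\eps$, and the eigenfunction may be localized at an endpoint. G.~Allaire and A.~Piatnitski \cite{AP} studied the adjoint Neumann problem in a long cylinder with coefficients periodic along its axis. We know of no published result on the limit of $\lambda_\eps$ for an oscillating operator with drift in a general domain of dimension $d\ge2$.

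The distinction between rational and irrational normals is familiar from problems with oscillating boundary data \cite{GM,CK}. The idea of viewing a nearly rational plane as a rational plane with slowly changing position is used by S.~Choi and I.~Kim \cite{CK} and by W.~Feldman and I.~Kim \cite{FK}. Effective Hamilton--Jacobi problems with a special value at one point were obtained by Y.~Achdou and C.~Le~Bris \cite{ALB} for media with a defect.

\subsection{Method}
We work with the logarithm of the heat kernel in the fast variable. The main tool is Lemma~\ref{compare}: if two such functions are close at one large time, then they are close, per unit time, at all much larger times. It allows us to move the boundary slightly and to freeze the slow variable. For a half-space it gives almost periodicity along the boundary, and the boundary Lagrangian is then obtained by subadditivity. (For subadditive and almost periodic arguments in homogenization of Hamilton--Jacobi equations, see \cite{So,RT} and \cite{I}.) Near a point of $\cR$, the same lemma reduces the problem to a variational problem on the tangent plane. At a point of nonzero curvature, the natural scale of that problem is $\sqrt\eps$. On a line, closed curves cannot do better than constant ones. On a plane they can, and this produces the example.

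\subsection{Plan of the paper}
In \S\ref{s1}, we define the operator and prove general lemmas about logarithms of heat kernels. The whole space and the half-space are treated in \S\ref{s2}. The asymptotic formulas are stated and proved in \S\ref{s3}. In \S\ref{s4}, they are applied to a layered medium in a ball. The Appendix (\S\ref{s5}) contains the proofs of the heat kernel estimates.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product and $\cB(x,r)$ for a closed ball. Once a unit vector $\nu$ is fixed, $y'$ is the orthogonal projection of $y$ onto $\nu^\perp$. All curves are of class $H^1$. The letter $C_R$ denotes constants that depend only on $R$ and on the constant $C_0$ of Definition~\ref{cost}.

\section{Heat kernels and cost functions}\label{s1}

\subsection{The operator $B_\eps$}
The matrix $g$, the vectors $a,b$, and the scalars $c,\sigma$ are real functions on $\overline\cO\times\R^d$. They are Borel and $\Z^d$-periodic in $y$, and continuous in $x$ uniformly with respect to $y$. The function $\sigma$ is continuous in both variables. For some $K\ge1$,
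\begin{equation}\label{ell}
\langle g\xi,\xi\rangle\ge K^{-1}|\xi|^2,\quad\xi\in\R^d;\qquad |g|,\,|a|,\,|b|,\,|c|,\,|\sigma|\le K .
\end{equation}
We refer to $d$, $K$, and $\cO$ as the \emph{problem data}. The operator $B_\eps$ is generated by the following form on $H^1(\cO)$:
\begin{equation}\label{form}
\int_\cO\bigl(\eps\langle\eps g^\eps\nabla u+b^\eps u,\nabla v\rangle+\eps\langle a^\eps,\nabla u\rangle v+c^\eps uv\bigr)\,dx+\eps\int_{\partial\cO}\sigma^\eps uv\,dS .
\end{equation}

\subsection{Heat kernels in the fast variable}\label{ssmedia}
A \emph{medium} consists of a domain $D$ and measurable coefficients satisfying \eqref{ell}. Here $D$ is $\R^d$, a half-space, or a translate of $\eps^{-1}\cO$. A medium defines an operator $B$ by the form \eqref{form}, written in $D$ without the factors $\eps$. Let $p(t,x,y)$ be the kernel of $e^{-tB}$, and put $w:=-\ln p$. If $w^\eps$ corresponds to the domain $\eps^{-1}\cO$ and the coefficients $g(\eps y,y),\dots,\sigma(\eps y,y)$, then
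\[
S_\eps(t,x,y)=\eps w^\eps(t/\eps,x/\eps,y/\eps).
\]

\begin{definition}\label{cost}
Let $Y\subset\R^d$ be closed. A function $w:[1,\infty)\times Y^2\to\R$ is a \emph{cost function} with constant $C_0\ge1$ if, for $t,\tau\ge1$ and all points of $Y$,
\begin{gather}
C_0^{-1}|x-y|^2/t-C_0t\le w(t,x,y)\le C_0\bigl(|x-y|^2/t+t\bigr),\label{A}\\
w(t+\tau,\wt x,\wt y)\le w(t,x,y)+C_0\tau+C_0\bigl(|x-\wt x|^2+|y-\wt y|^2\bigr)/\tau,\label{B}\\
w(t+\tau+2,x,z)\le w(t,x,y)+w(\tau,y,z)+C_0,\label{C}
\end{gather}
and if for $t=NT$, $N\in\mathbb N$, $T\ge2$, there is a chain $x=x_0,x_1,\dots,x_N=y$ in $Y$ such that
\begin{equation}\label{D}
\sum_{i=1}^Nw(T,x_{i-1},x_i)\le w(t,x,y)+C_0\bigl(|x-y|^2/t+t\bigr)T^{-1}\ln T .
\end{equation}
\end{definition}

A bi-Lipschitz change of the space variable preserves these properties, with a new constant. If $|x-y|\le Rt$, then \eqref{A} and \eqref{D} show that the chain satisfies
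\begin{equation}\label{steps}
\sum_{i=1}^N|x_i-x_{i-1}|^2\le C_RTt .
\end{equation}

\begin{proposition}\label{kernel}
For every medium, $p$ is continuous and positive on $(0,\infty)\times\overline D{}^2$, and $w$ is a cost function on $\overline D$. Its constant depends only on the problem data.
\end{proposition}

In particular, by the Krein--Rutman theorem, $\lambda_\eps$ is well defined and has an eigenfunction $u_\eps$ that is continuous and positive on $\overline\cO$.

Now fix $x^0\in\overline\cO$ and a unit vector $\nu$. The \emph{model coefficients} are $g(x^0,y),\dots,\sigma(x^0,y)$. For $s\in\R\cup\{\infty\}$, let $w_s$ correspond to these coefficients in
\[
\Pi_s:=\{y\in\R^d:\langle y,\nu\rangle<s\}.
\]

\begin{proposition}\label{local}
For any $T\ge1$ and $\rho,\delta>0$ there exists $\eta>0$ with the following property. Let $w$ correspond to a medium in $D$, and let $y\in\overline D$. Suppose that in $\cB(y,1/\eta)$ the coefficients differ from the model ones by at most $\eta$. Suppose also that either $s=\infty$ and this ball lies in $D$, or $s\in\R$ and in this ball $D$ is given by $\langle z,\nu\rangle<\varphi(z')$ with $|\varphi-s|+|\nabla\varphi|\le\eta$. Then
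\[
|w(T,y,z)-w_s(T,\wt y,\wt z)|\le\delta
\]
for all $z\in\overline D$ and $\wt y,\wt z\in\overline\Pi_s$ such that $|y-z|\le\rho$ and $|y-\wt y|+|z-\wt z|\le\eta$.
\end{proposition}

Both propositions follow from classical parabolic estimates. Their proofs are given in \S\ref{s5}.

\subsection{Continuity and comparison of cost functions}

\begin{lemma}\label{cont}
For any $R,\delta>0$ there exist $\eta,t_0>0$, depending only on $C_0,R,\delta$, such that every cost function satisfies
\[
|w(\wt t,\wt x,\wt y)-w(t,x,y)|\le\delta t
\]
whenever $t\ge t_0$, $|x-y|\le Rt$, and $|t-\wt t|+|x-\wt x|+|y-\wt y|\le\eta t$.
\end{lemma}

\begin{proof}
Fix $N$, let $T:=t/N\ge8N$, and take a chain satisfying \eqref{D}. By \eqref{steps}, one of its steps has length at most $C_RT$. We change the duration of this step from $T$ to $T/2-2(N-1)\ge T/4$. By \eqref{A}, its cost changes by at most $C_RT$. Joining the steps by \eqref{C}, we get
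\[
w(t-T/2,x,y)\le w(t,x,y)+C_R(T+N\ln T).
\]
If $\eta\le(4N)^{-1}$, we can apply \eqref{B} with $\tau=\wt t-t+T/2\in[T/4,3T/4]$. This gives
\[
w(\wt t,\wt x,\wt y)\le w(t,x,y)+C_R(t/N+N\ln t).
\]
It remains to choose $N$ and then $t_0$ large. The opposite inequality follows by exchanging the two triples, with a larger $R$ and a smaller $\eta$.
\end{proof}

\begin{lemma}\label{compare}
For any $R,\delta>0$ there exist $M\ge R$ and $T_0\ge2$, and for any $T\ge T_0$ there exists $t_0$, with the following property. Let $w^{(1)},w^{(2)}$ be cost functions with constant $C_0$ on $Y_1,Y_2$. Let $t\ge t_0$, $x,y\in Y_1$, and $|x-y|\le Rt$. Suppose that $Y_1$ and $Y_2$ coincide in $\cB(x,Mt)$, and that
\begin{equation}\label{hyp}
|w^{(1)}(T,z,\wt z)-w^{(2)}(T,z,\wt z)|\le\delta T,\qquad z,\wt z\in Y_1\cap\cB(x,Mt),\quad|z-\wt z|\le MT .
\end{equation}
Then $|w^{(1)}(t,x,y)-w^{(2)}(t,x,y)|\le2\delta t$. The numbers $M,T_0$ depend only on $C_0,R,\delta$, and $t_0$ depends also on $T$.
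\end{lemma}

\begin{proof}
Let $t_1=NT$ be the largest multiple of $T$ not exceeding $t$. Take a chain satisfying \eqref{D} for $w^{(1)}(t_1,x,y)$, and put $l_i:=|x_i-x_{i-1}|$. By \eqref{steps}, $\sum l_i\le C_Rt$. Hence the chain lies in $\cB(x,Mt)$ if $M$ is large.

We call a step long if $l_i>MT$. By \eqref{steps}, the long steps have total length at most $C_Rt/M$. If $M\ge C_0$, then \eqref{A} gives, for each long step,
\[
w^{(1)}(T,x_{i-1},x_i)\ge0,\qquad w^{(2)}(l_i,x_{i-1},x_i)\le2C_0l_i .
\]
We assign the duration $l_i$ to each long step, and use \eqref{hyp} for the other steps. Joining all of them by \eqref{C}, we find a time $t_2$ such that
\begin{gather*}
w^{(2)}(t_2,x,y)\le w^{(1)}(t_1,x,y)+\delta t+C_R(T^{-1}\ln T+M^{-1})t,\\
0\le t_2-t_1\le C_R(T^{-1}+M^{-1})t .
\end{gather*}
If $M$, $T_0$, and then $t_0$ are large, Lemma~\ref{cont} allows us to replace $t_1$ and $t_2$ by $t$, and we obtain $w^{(2)}(t,x,y)\le w^{(1)}(t,x,y)+2\delta t$. The two functions can be exchanged.
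\end{proof}

\subsection{Actions of Lagrangians}
Let $X$ be a closed half-space or a hyperplane. Let $\ell(x,v)$ be a Borel function such that
\begin{equation}\label{growth}
C_0^{-1}|v|^2-C_0\le\ell(x,v)\le C_0(|v|^2+1).
\end{equation}
Its \emph{action} $\cA_\ell(t,x,y)$ is the infimum of $\int_0^t\ell(\gamma,\dot\gamma)\,d\tau$ over curves in $X$ from $x$ to $y$. This is a cost function with constant $2C_0$. Indeed, \eqref{A}--\eqref{C} follow from Jensen's inequality and by inserting segments and pauses, and \eqref{D} follows by sampling an almost optimal curve. Since \eqref{growth} is invariant under dilations in $x$, Lemma~\ref{cont} holds for $\cA_\ell$ with all $t>0$.

\begin{lemma}\label{lagr}
For any $R,\delta>0$ there exists $M=M(C_0,R,\delta)$ with the following property. Let $\ell_1,\ell_2$ satisfy \eqref{growth}, let $t>0$, and let $|x-y|\le Rt$. If $|\ell_1(z,v)-\ell_2(z,v)|\le\delta$ for $|z-x|\le Mt$ and $|v|\le M$, then $|\cA_{\ell_1}(t,x,y)-\cA_{\ell_2}(t,x,y)|\le2\delta t$.
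\end{lemma}

\begin{proof}
An almost optimal curve for $\ell_1$ satisfies $\int|\dot\gamma|^2\le C_Rt$, so it stays in $\cB(x,Mt)$ for large $M$. The part where $|\dot\gamma|>M$ has length at most $C_Rt/M$, and $\ell_1\ge0$ there. Running through this part with unit speed, we get
\[
\cA_{\ell_2}(\wt t,x,y)\le\cA_{\ell_1}(t,x,y)+\delta t+C_Rt/M,\qquad0\le\wt t-t\le C_Rt/M .
\]
Now we apply Lemma~\ref{cont} and exchange $\ell_1$ and $\ell_2$.
\end{proof}

\subsection{Limit actions}
Let $X$ be closed, let $h_k\to0$, and let $w^{(k)}$ be cost functions on $h_k^{-1}X$ with a common constant. By \eqref{A} and Lemma~\ref{cont}, the functions $h_kw^{(k)}(t/h_k,x/h_k,y/h_k)$ are locally bounded and asymptotically equicontinuous. Hence a subsequence converges locally uniformly on $(0,\infty)\times X^2$ to a continuous function $S$. We call $S$ a \emph{limit action}. It satisfies \eqref{A}, \eqref{B}, and Lemma~\ref{cont} for all positive times. Moreover, \eqref{C} and \eqref{D}, \eqref{steps} with $N=2$ give
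\begin{equation}\label{tri}
\begin{gathered}
S(t+\tau,x,z)\le S(t,x,y)+S(\tau,y,z),\\
S(2t,x,z)=\min_{y\in X}\bigl(S(t,x,y)+S(t,y,z)\bigr).
\end{gathered}
\end{equation}
The next lemma is an analog of the formula for the length in a geodesic space.

\begin{lemma}\label{repr}
Let $S$ be a limit action on $X$. Let $\ell(x,v)$ be a function such that, for every curve $\gamma$ in $X$,
\begin{equation}\label{blow}
\lim_{h\to+0}h^{-1}S\bigl(h,\gamma(\tau),\gamma(\tau+h)\bigr)=\ell(\gamma(\tau),\dot\gamma(\tau))\quad\text{for a.e. }\tau .
\end{equation}
Then $S(t,x,y)$ is the minimum of $\int_0^t\ell(\gamma,\dot\gamma)\,d\tau$ over curves in $X$ from $x$ to $y$.
\end{lemma}

\begin{proof}
By \eqref{A}, every curve satisfies
\begin{equation}\label{dom}
\bigl|S\bigl(h,\gamma(\tau),\gamma(\tau+h)\bigr)\bigr|\le C_0\int_\tau^{\tau+h}(1+|\dot\gamma|^2).
\end{equation}
Let $\gamma$ join $x$ to $y$. We apply the inequality in \eqref{tri} to the partition of $[0,t]$ by the points $r+jh$ and average over $r\in(0,h)$. This gives
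\[
S(t,x,y)\le\int_0^{t-h}h^{-1}S\bigl(h,\gamma(\tau),\gamma(\tau+h)\bigr)\,d\tau+o(1),\qquad h\to0 .
\]
By \eqref{dom}, the integrands are uniformly integrable. Hence $S(t,x,y)\le\int_0^t\ell(\gamma,\dot\gamma)\,d\tau$.

Conversely, using the identity in \eqref{tri} repeatedly, we define $\gamma$ at the times $t_{n,i}=2^{-n}it$ so that
\[
S(t,x,y)=\sum_{i=1}^{2^n}S\bigl(2^{-n}t,\gamma(t_{n,i-1}),\gamma(t_{n,i})\bigr),\qquad n\in\mathbb N .
\]
By \eqref{A}, the piecewise linear interpolants are bounded in $H^1$. So $\gamma$ extends to a curve in $X$. Put $F(\tau):=S(\tau,x,\gamma(\tau))$ and $F(0):=0$. By \eqref{tri},
$F(\tau_2)-F(\tau_1)=S(\tau_2-\tau_1,\gamma(\tau_1),\gamma(\tau_2))$ for dyadic $\tau_1<\tau_2$, and by continuity for all $\tau_1<\tau_2$. By \eqref{dom} and \eqref{blow}, $F$ is absolutely continuous and $\dot F=\ell(\gamma,\dot\gamma)$ a.e. Thus equality is attained on $\gamma$.
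\end{proof}

\section{The model problems in the whole space and in a half-space}\label{s2}

In this section, $x^0$ and $\nu$ are fixed, and $w_s$ is defined as in Subsection~\ref{ssmedia}. If $\nu$ is irrational, the group $\{\langle k,\nu\rangle:k\in\Z^d\}$ is dense in $\R$. If $\nu$ is rational, this group equals $\varkappa_\nu\Z$ for some $\varkappa_\nu>0$.

\subsection{The effective Lagrangians}

\begin{proposition}\label{exist}
The limits
\begin{align}
\cL(v)&:=\lim_{t\to\infty}t^{-1}w_\infty(t,y,y+tv),&&y\in\R^d,\ v\in\R^d,\label{L}\\
\cL_\nu(s,v)&:=\lim_{t\to\infty}t^{-1}w_s(t,y,y+tv),&&s\in\R,\ y\in\partial\Pi_s,\ v\in\nu^\perp,\label{Lnu}
\end{align}
exist uniformly in $s$, $y$, and bounded $v$, and do not depend on $y$. The functions $\cL$ and $\cL_\nu$ are continuous, convex in $v$, and satisfy \eqref{growth}. For irrational $\nu$, the function $\cL_\nu$ is independent of $s$. For rational $\nu$, it is $\varkappa_\nu$-periodic in $s$.
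\end{proposition}

\begin{proof}
Fix $v\in\nu^\perp$ and put $f_t(y):=w_{\langle y,\nu\rangle}(t,y,y+tv)$, $y\in\R^d$. This function is $\Z^d$-periodic. We claim that for any $\delta>0$ there exist $\eta,t_0>0$ such that
\begin{equation}\label{equi}
|f_t(y)-f_t(\wt y)|\le2\delta t,\qquad|y-\wt y|\le\eta,\quad t\ge t_0 .
\end{equation}
To see this, consider the cost function $w_{\langle y,\nu\rangle}(t,y+\cdot\,,y+\cdot\,)$ on $\overline\Pi_0$ and the same function with $\wt y$ in place of $y$. Choose $M$ and $T$ by Lemma~\ref{compare}. By Proposition~\ref{local}, these two functions satisfy \eqref{hyp} if $|y-\wt y|$ is small. This proves \eqref{equi}.

The image of $\nu^\perp$ in $\R^d/\Z^d$ is totally bounded. Hence there is $\rho$ such that every $z\in\nu^\perp$ lies, modulo $\Z^d$, within distance $\eta$ of some $\wt z\in\nu^\perp$ with $|\wt z|\le\rho$. By Lemma~\ref{cont}, $f_t(y+\wt z)-f_t(y)=o(t)$ uniformly in such $\wt z$. Together with \eqref{equi}, this gives
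\begin{equation}\label{osc}
\sup_{z\in\nu^\perp}|f_t(y+z)-f_t(y)|=o(t),\qquad t\to\infty .
\end{equation}
Put $m(t):=\sup_{z\in\nu^\perp}f_t(y+z)$. By \eqref{C} and \eqref{B},
\[
m(t+\tau+3)\le m(t)+m(\tau)+C(v).
\]
Thus $m(t-3)+C(v)$ is subadditive for $t\ge4$, and it is $O(t)$ by \eqref{A}. By Fekete's lemma, $m(t)/t$ converges. By \eqref{osc}, $f_t(y)/t$ has the same limit, which therefore depends only on $s=\langle y,\nu\rangle$.

By \eqref{equi} and Lemma~\ref{cont}, the functions $f_t/t$ are asymptotically equicontinuous in $(y,v)$ for bounded $v$. So the convergence is uniform and the limit is continuous. Periodicity in $y$ gives the assertions about $s$. Midpoint convexity follows from \eqref{C}, and \eqref{growth} follows from \eqref{A}.

For \eqref{L}, the proof is the same with $\R^d$ in place of $\nu^\perp$. In this case \eqref{osc} follows directly from periodicity and Lemma~\ref{cont}.
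\end{proof}

\subsection{Approximation away from the boundary}

\begin{lemma}\label{interior}
For any $R,\delta>0$ there exist $M,\eta,t_0>0$ with the following property. Let $w$ correspond to a medium in $D$, let $t\ge t_0$, and let $\cB(y,Mt)\subset D$. If in this ball the coefficients differ from the model ones by at most $\eta$, then
\[
|w(t,y,y+tv)-t\cL(v)|\le\delta t,\qquad|v|\le R .
\]
\end{lemma}

\begin{proof}
Take $M_1$ and $T$ from Lemma~\ref{compare}, and then $\eta$ from Proposition~\ref{local} with $\rho=M_1T$, both for $\delta/4$. Put $M:=M_1+1$. For $t\ge1/\eta$, the functions $w$ and $w_\infty$ satisfy \eqref{hyp} with $M_1$ and $\delta/4$. It remains to apply Lemma~\ref{compare} and \eqref{L}.
\end{proof}

\subsection{Approximation in a half-space}
Put $X:=\overline\Pi_0$, so that $\partial X=\nu^\perp$. For a continuous function $\varphi:\nu^\perp\to\R$, let $\cA[\varphi]$ be the action on $X$ of the Lagrangian
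\begin{equation}\label{terr}
(z,v)\mapsto\begin{cases}\cL_\nu(\varphi(z),v),&z\in\nu^\perp,\ v\in\nu^\perp,\\ \cL(v)&\text{otherwise.}\end{cases}
\end{equation}
For a constant $\varphi=s$, this action is homogeneous of degree one in $(t,z,\wt z)$ and invariant under translations along $\nu^\perp$.

\begin{proposition}\label{half}
For any $M,\delta>0$ and all sufficiently large $T$,
\[
|w_s(T,z+s\nu,\wt z+s\nu)-\cA[s](T,z,\wt z)|\le\delta T,\qquad s\in\R,\quad z,\wt z\in X,\quad|z-\wt z|\le MT .
\]
\end{proposition}

\begin{proof}
Suppose that this fails for some $T_k\to\infty$, $s_k$, $z_k$, $\wt z_k$. We pass to subsequences freely.

First, let $\operatorname{dist}(z_k,\partial X)/T_k\to\infty$. Then almost optimal curves for $\cA[s_k]$ do not reach $\partial X$. By Jensen's inequality, the action equals $T_k\cL((\wt z_k-z_k)/T_k)$. This contradicts Lemma~\ref{interior}.

Otherwise, we may assume that $(z_k-z_k')/T_k\to z$ and $(\wt z_k-z_k')/T_k\to\wt z$. Since $\cL_\nu$ is periodic or constant in $s$, we may also assume that $\cL_\nu(s_k,\cdot)\to\cL_\nu(s,\cdot)$ locally uniformly for some $s$. Let $S$ be a limit action on $X$ of the cost functions
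\[
w_{s_k}(t,\,\cdot+z_k'+s_k\nu,\,\cdot+z_k'+s_k\nu),\qquad h_k=1/T_k .
\]
By \eqref{Lnu}, $S(h,x,x+hv)=h\cL_\nu(s,v)$ for $x,v\in\nu^\perp$. By Lemma~\ref{interior}, $S(h,x,x+hv)=h\cL(v)+o(h)$ at interior points $x$. By Lemma~\ref{cont}, moving the endpoint by $o(h)$ changes these values by $o(h)$. Finally, any curve in $X$ satisfies $\dot\gamma\in\nu^\perp$ a.e. on the set $\{\gamma\in\partial X\}$. Thus Lemma~\ref{repr} gives $S=\cA[s]$.

On the other hand, $T_k^{-1}\cA[s_k](T_k,z_k,\wt z_k)\to\cA[s](1,z,\wt z)$ by Lemmas~\ref{cont} and~\ref{lagr}. So both terms, divided by $T_k$, have the same limit. This is a contradiction.
\end{proof}

\begin{corollary}\label{flat}
We have $\cL_\nu(s,v)\le\cL(v)$ for $v\in\nu^\perp$. If $z,\wt z\in\nu^\perp$, then the infimum defining $\cA[\varphi](t,z,\wt z)$ can be taken over curves in $\nu^\perp$.
\end{corollary}

\begin{proof}
By \eqref{Lnu}, Proposition~\ref{half}, and Lemma~\ref{cont},
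\begin{equation}\label{AL}
\cL_\nu(s,v)=\cA[s](1,0,v)=\lim_{r\to+0}\cA[s](1,-r\nu,v-r\nu)\le\cL(v).
\end{equation}
Now replace each excursion of a curve into $\Pi_0$ by its chord, traversed with constant speed in the same time. By Jensen's inequality and \eqref{AL}, the new curve is of class $H^1$, and the integral of \eqref{terr} does not increase.
\end{proof}

\section{The problem in a bounded domain. Main results}\label{s3}

\subsection{The effective problem}

\begin{condition}\label{cond}
If $d=2$, the set $\cR$ has zero length. If $d\ge3$, then $\partial\cO\in C^3$, and the Gaussian curvature of $\partial\cO$ is nonzero at every point of $\cR$.
\end{condition}

For $d=2$, this holds for all but countably many rotations of a given $C^1$ domain, because only countably many normals can be attained on sets of positive length. For $d\ge3$, it holds for all uniformly convex $C^3$ domains. By Sard's theorem for the Gauss map, it also holds for almost every rotation of any $C^3$ domain. If $d\ge3$, Condition~\ref{cond} implies that $\cR$ is countable.

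We write $\cL(x;v)$ for the function \eqref{L} with $x^0=x$. For $x\in\partial\cO$, we write $\cL_b(x;s,v)$ for the function \eqref{Lnu} with $x^0=x$ and $\nu=\nu(x)$.

To each $x\in\cR$ we attach a function $\mu_x(\theta)$, $\theta\in\R$. If $d=2$, it is the constant
\begin{equation}\label{mu2}
\mu_x:=\min_{s\in\R}\cL_b(x;s,0).
\end{equation}
If $d\ge3$, the boundary near $x$ consists of the points $x+\zeta+\bigl(Q_x(\zeta)+o(|\zeta|^2)\bigr)\nu(x)$, $\zeta\in\nu(x)^\perp$, where $Q_x$ is a nondegenerate quadratic form. We put
\begin{equation}\label{mu3}
\mu_x(\theta):=\inf\frac1t\int_0^t\cL_b\bigl(x;\theta+Q_x(\zeta),\dot\zeta\bigr)\,d\tau .
\end{equation}
The infimum is over all $t>0$ and all closed curves $\zeta:[0,t]\to\nu(x)^\perp$. The function $\mu_x$ has period $\varkappa_{\nu(x)}$.

For $d\ge3$ and $r\in\R$, introduce the vector of phases
\[
\vartheta(r):=\bigl(r\langle x,\nu(x)\rangle\bigr)_{x\in\cR}\in\prod_{x\in\cR}\R/\varkappa_{\nu(x)}\Z .
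\]
The closure $\mathbb G$ of $\vartheta(\R)$ is a compact metrizable group. For $\vartheta\in\mathbb G$, the \emph{effective Lagrangian} is
\begin{equation}\label{effL}
\ell^\vartheta(x,v):=\begin{cases}
\cL_b(x;0,v),&x\in\partial\cO\setminus\cR,\ v\perp\nu(x),\\
\mu_x(\vartheta_x),&x\in\cR,\ v=0,\\
\cL(x;v)&\text{otherwise.}\end{cases}
\end{equation}
With $\gamma$ running over curves in $\overline\cO$, we put
\begin{equation}\label{effS}
S^\vartheta(t,x,y):=\inf_{\substack{\gamma(0)=x\\ \gamma(t)=y}}\int_0^t\ell^\vartheta(\gamma,\dot\gamma)\,d\tau,\qquad
\Lambda^\vartheta:=\inf_{t>0,\ x\in\overline\cO}t^{-1}S^\vartheta(t,x,x).
\end{equation}
The proof will show that the integrand is measurable and that the first infimum is attained. For $d=2$ there are no phases, and we denote the same objects by $\ell^*$, $S^*$, $\Lambda^*$.

\subsection{Asymptotics of the eigenvalue and of the heat kernel}

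\begin{theorem}\label{th2}
Let $d=2$, and let Condition~\textup{\ref{cond}} hold. Then, as $\eps\to0$, we have $\lambda_\eps\to\Lambda^*$, and $S_\eps\to S^*$ locally uniformly on $(0,\infty)\times\overline\cO{}^2$.
\end{theorem}

\begin{theorem}\label{th3}
Let $d\ge3$, and let Condition~\textup{\ref{cond}} hold.

\noindent$1^\circ$. As $\eps\to0$, we have $S_\eps-S^{\vartheta(1/\eps)}\to0$ locally uniformly on $(0,\infty)\times\overline\cO{}^2$.

\noindent$2^\circ$. The function $\Lambda(r):=\Lambda^{\vartheta(r)}$ is almost periodic in the sense of Bohr, and $\lambda_\eps-\Lambda(1/\eps)\to0$. In particular, $\lambda_\eps$ converges if and only if $\Lambda$ is constant.
\end{theorem}

The proofs occupy Subsections~\ref{ssb}--\ref{ssp}.

\subsection{Approximation near a boundary point}\label{ssb}
Fix $x^0\in\partial\cO$, put $\nu:=\nu(x^0)$, and use the notation of \S\ref{s2}. Near $x^0$, the domain coincides with $\{x:\langle x,\nu\rangle<\psi(x')\}$, where $\psi\in C^1(\nu^\perp)$ and $|\nabla\psi|\le1$. At $z^0:=(x^0)'$ we have $\psi(z^0)=\langle x^0,\nu\rangle$ and $\nabla\psi(z^0)=0$.

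\begin{proposition}\label{near}
For any $R,\delta>0$ there exists $h_0>0$ such that, for each $h\in(0,h_0]$ and all sufficiently small $\eps$,
\[
\bigl|S_\eps(h,x^0,x)-\cA[\psi/\eps]\bigl(h,z^0,x-\psi(x')\nu\bigr)\bigr|\le2\delta h,\qquad x\in\overline\cO,\quad|x-x^0|\le Rh .
\]
\end{proposition}

\begin{proof}
Put $\varphi_\eps(z):=\psi(\eps z)/\eps$ and $\widehat y:=y-\varphi_\eps(y')\nu$. The map $y\mapsto\widehat y$ takes the set $Y_2:=\{y:\langle y,\nu\rangle\le\varphi_\eps(y')\}$ onto $X$, and is bi-Lipschitz with constant $2$. We apply Lemma~\ref{compare} with $t=h/\eps$ to
\[
w^{(1)}:=w^\eps\quad\text{on }Y_1:=\eps^{-1}\overline\cO,\qquad
w^{(2)}(t,y,z):=\cA[\varphi_\eps](t,\widehat y,\widehat z\,)\quad\text{on }Y_2 .
\]
Their constants do not depend on $\eps$. Take $M$ from that lemma, and fix $T\ge T_0$ so large that Proposition~\ref{half} holds with $2M$ and $\delta/3$. For small $h$, the sets $Y_1$ and $Y_2$ coincide in $\cB(x^0/\eps,Mt)$.

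Let $y,z\in Y_1$ lie in this ball, let $|y-z|\le MT$, and put $s:=\varphi_\eps(y')$. On any ball of fixed radius about $y$, the quantity $|\varphi_\eps-s|+|\nabla\varphi_\eps|$ tends to zero as $h,\eps\to0$, uniformly in $y$. So does the difference between the actual and the model coefficients. Therefore, for small $h$ and $\eps$, consecutive terms in the list
\[
w^\eps(T,y,z),\quad w_s(T,\widehat y+s\nu,\widehat z+s\nu),\quad\cA[s](T,\widehat y,\widehat z\,),\quad\cA[\varphi_\eps](T,\widehat y,\widehat z\,)
\]
differ by at most $\delta T/3$. Here we use Proposition~\ref{local}, Proposition~\ref{half}, and Lemma~\ref{lagr}, respectively. This is \eqref{hyp}. The conclusion of Lemma~\ref{compare}, multiplied by $\eps$, is the required estimate.
\end{proof}

\subsection{Points with rational normal}

\begin{lemma}\label{rest}
Let Condition~\textup{\ref{cond}} hold, let $x^0\in\cR$, and let $\eps_k\to0$. If $d\ge3$, suppose that $\langle x^0,\nu\rangle/\eps_k\to\theta$ modulo $\varkappa_\nu$. Then
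\[
\lim_{h\to+0}\limsup_{k\to\infty}\bigl|h^{-1}S_{\eps_k}(h,x^0,x^0)-\mu_{x^0}(\theta)\bigr|=0 .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{near} and Corollary~\ref{flat}, we may replace $S_\eps(h,x^0,x^0)$ by
\[
J_\eps(h):=\inf\int_0^h\cL_\nu\bigl(\psi(\gamma)/\eps,\dot\gamma\bigr)\,d\tau ,
\]
where $\gamma$ runs over curves in $\nu^\perp$ with $\gamma(0)=\gamma(h)=z^0$.

Let $d=2$, and identify $\nu^\perp$ with $\R$. Let $\xi(s)$ be the right derivative of $\cL_\nu(s,\cdot)$ at zero. This is a bounded Borel function, and $\cL_\nu(s,v)\ge\mu_{x^0}+\xi(s)v$. For a closed curve on a line, $\int\xi(\psi(\gamma)/\eps)\dot\gamma\,d\tau=0$. Hence $J_\eps(h)\ge h\mu_{x^0}$.

Since $\cR$ has zero length, $\psi$ is not constant in any neighborhood of $z^0$. By the intermediate value theorem and periodicity in $s$, there are points $z_\eps\to z^0$ such that the minimum in \eqref{mu2} is attained at $s=\psi(z_\eps)/\eps$. Going to $z_\eps$ with unit speed, resting there, and returning, we get $J_\eps(h)\le h\mu_{x^0}+C|z_\eps-z^0|$. This settles the case $d=2$.

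Let $d\ge3$, and put $Q:=Q_{x^0}$. By the Morse lemma, $\psi=\psi(z^0)+Q\circ\Psi$ near $z^0$, where $\Psi$ is a $C^1$ map with $\Psi(z^0)=0$ and $D\Psi(z^0)=I$. Changing $\Psi$ outside a small neighborhood of $z^0$, we make it a diffeomorphism of $\nu^\perp$ with $|D\Psi-I|\le1/2$. In the variable $\zeta=\Psi(z)$, the Lagrangian of $J_{\eps_k}$ near $\zeta=0$ is
\[
\cL_\nu\bigl(\langle x^0,\nu\rangle/\eps_k+Q(\zeta)/\eps_k,\ D\Psi^{-1}(\zeta)v\bigr).
\]
For any fixed $M$, it differs from $\cL_\nu(\theta+Q(\zeta)/\eps_k,v)$ by $o(1)$ on the set $|\zeta|\le Mh$, $|v|\le M$, as $h\to0$ and $k\to\infty$. By Lemma~\ref{lagr}, we may use the latter Lagrangian.

Let $E(t)$ be the infimum of $\int_0^t\cL_\nu(\theta+Q(\zeta),\dot\zeta)\,d\tau$ over curves with $\zeta(0)=\zeta(t)=0$. Dilating space and time by $\eps_k^{-1/2}$, we see that the action to be computed is $\eps_k^{1/2}E(h\eps_k^{-1/2})$. It remains to note that $E(t)/t\to\mu_{x^0}(\theta)$ as $t\to\infty$. The lower bound holds by \eqref{mu3}. For the upper bound, we go from $0$ to an almost optimal closed curve, traverse it repeatedly, and return.
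\end{proof}

\subsection{Proofs of Theorems~\ref{th2} and~\ref{th3}}\label{ssp}
Let $\eps_k\to0$. If $d\ge3$, suppose that $\vartheta(1/\eps_k)\to\vartheta$ in $\mathbb G$. If $d=2$, read $*$ for $\vartheta$. We shall prove that
\begin{equation}\label{seq}
S_{\eps_k}\to S^\vartheta,\qquad\lambda_{\eps_k}\to\Lambda^\vartheta .
\end{equation}

\emph{The heat kernel.} Let $S$ be a limit action on $\overline\cO$ of a subsequence of $S_{\eps_k}$. We check \eqref{blow} with $\ell=\ell^\vartheta$. Let a curve $\gamma$ be differentiable at an interior time $\tau$, and put $x^0:=\gamma(\tau)$, $v:=\dot\gamma(\tau)$.

If $x^0\in\cO$, the limit in \eqref{blow} equals $\cL(x^0;v)$ by Lemma~\ref{interior}.

If $x^0\in\partial\cO\setminus\cR$, then $v\perp\nu(x^0)$ and $\cA[\psi/\eps]=\cA[0]$. By Proposition~\ref{near}, Lemma~\ref{cont}, and \eqref{AL},
\[
S(h,x^0,\gamma(\tau+h))=\cA[0](h,z^0,z^0+hv)+o(h)=h\cL_b(x^0;0,v)+o(h).
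\]

Finally, $\cR$ has zero one-dimensional Hausdorff measure. By the area formula, $\dot\gamma=0$ a.e. on $\gamma^{-1}(\cR)$. At such times $\gamma(\tau+h)=x^0+o(h)$, and the limit equals $\ell^\vartheta(x^0,0)$ by Lemmas~\ref{cont} and~\ref{rest}.

Lemma~\ref{repr} now gives $S=S^\vartheta$. Since the subsequence was arbitrary, the first relation in \eqref{seq} follows.

\emph{The eigenvalue.} We have
\begin{equation}\label{eig}
e^{-\lambda_\eps t/\eps}u_\eps(x)=\eps^{-d}\int_\cO e^{-S_\eps(t,x,y)/\eps}u_\eps(y)\,dy .
\end{equation}
Let $m_-(t)$ and $m_+(t)$ be the minimum and the maximum of $S^\vartheta(t,\cdot,\cdot)$. Evaluating \eqref{eig} at the points of maximum and minimum of $u_\eps$, we obtain
\begin{equation}\label{two}
m_-(t)/t\le\liminf_{k\to\infty}\lambda_{\eps_k}\le\limsup_{k\to\infty}\lambda_{\eps_k}\le m_+(t)/t,\qquad t>0 .
\end{equation}
By \eqref{B}, $m_+(t+1)\le m_-(t)+C$, where $C$ depends only on the problem data. Hence, by \eqref{effS} and \eqref{tri},
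\[
m_-(t)\ge\Lambda^\vartheta(t+1)-C,\qquad m_+(nt+1)\le nS^\vartheta(t,x,x)+C .
\]
We insert these bounds in \eqref{two} and let $t\to\infty$ in the first one and $n\to\infty$ in the second. This proves \eqref{seq}, and with it Theorem~\ref{th2}.

\emph{Almost periodicity.} Let $d\ge3$. Since $\mathbb G$ is a compact group, each of its points is a limit of $\vartheta(1/\eps_k)$ with $\eps_k\to0$. Let $\vartheta^j\to\vartheta$ in $\mathbb G$. By \eqref{seq}, we can choose $\eps_j<1/j$ so that the triple $(\vartheta(1/\eps_j),S_{\eps_j},\lambda_{\eps_j})$ is within $1/j$ of $(\vartheta^j,S^{\vartheta^j},\Lambda^{\vartheta^j})$. Here we use a metric of locally uniform convergence for the second component. Applying \eqref{seq} to $\eps_j$, we see that $S^\vartheta$ and $\Lambda^\vartheta$ depend continuously on $\vartheta\in\mathbb G$. Hence $\Lambda$ is almost periodic. Every sequence $\eps_k\to0$ has a subsequence along which the phases converge. So \eqref{seq} and this continuity give the remaining assertions of Theorem~\ref{th3}. \qed

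\subsection{The principal eigenfunction}

\begin{corollary}
Let $\eps_k$ and $\vartheta$ be as in \eqref{seq}, and let $\max u_\eps=1$. Then a subsequence of $U_k:=-\eps_k\ln u_{\eps_k}$ converges uniformly on $\overline\cO$. Every such limit $U$ satisfies
\[
U(x)+t\Lambda^\vartheta=\min_{y\in\overline\cO}\bigl(S^\vartheta(t,x,y)+U(y)\bigr),\qquad t>0 .
\]
\end{corollary}

\begin{proof}
By \eqref{eig}, $|U_k(x)-U_k(\wt x)|\le\max_y|S_{\eps_k}(1,x,y)-S_{\eps_k}(1,\wt x,y)|$. Since $\min U_k=0$, compactness follows from \eqref{seq}. The identity follows from \eqref{eig} by Laplace's method.
\end{proof}

\section*{Application}
We now show that the function $\Lambda$ in Theorem~\ref{th3} can be nonconstant.

\section{A layered medium in a ball}\label{s4}

\subsection{Statement of the result}

\begin{theorem}\label{thball}
Let $\cO$ be the unit ball in $\R^3$ centered at the origin. There exist smooth $1$-periodic functions $g=g^{\mathsf T}>0$, $a$, $c$ of one variable and a constant $\sigma>0$ such that the principal eigenvalue of the operator
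\[
-\eps^2\div g(x_3/\eps)\nabla+\eps\langle a(x_3/\eps),\nabla\rangle+c(x_3/\eps)
\]
with the condition $\eps\langle g(x_3/\eps)\nabla u,\nu\rangle+\sigma u=0$ satisfies
\[
\limsup_{n\to\infty}\lambda_{1/n}<\liminf_{n\to\infty}\lambda_{1/(n+1/2)} .
\]
\end{theorem}

\subsection{Description of the operator}
Put $\kappa:=1/100$, and consider the following polynomials in $\xi\in\R^2$:
\[
V_0:=\frac{\xi_1^2}{\kappa^2}+\frac{\xi_2^2}4-1,\qquad V_\pm:=|\xi-(1,\pm1)|^2-\Bigl(\frac65\Bigr)^2,\qquad V_*:=|\xi|^2-16 .
\]
The ellipses $\{V_0<0\}$ and $\{V_\pm<0\}$ lie in the disc $\{V_*<0\}$. Each of them contains a closed side of the triangle $\Delta$ with vertices $(1,0)$, $(0,1)$, $(0,-1)$.

Put $r_1:=1+\kappa$ and $r_2:=1+2\kappa$. Choose a family of polynomials $\wt V(\rho,\xi)$, smooth in $\rho\in\R$, each of which is a convex combination of $V_*$ and one of $V_0,V_+,V_-$, so that
\[
\wt V=V_0\ \text{ for }0\le\rho\le\tfrac12,\qquad\wt V(r_1^2/2,\cdot)=V_-,\qquad\wt V(r_2^2/2,\cdot)=V_+,\qquad\wt V=V_*\ \text{ for }|\rho|\ge1 .
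\]
For every $\rho$, the set $\{\wt V(\rho,\cdot)<0\}$ contains a side of $\Delta$ and lies in the disc of radius $4$.

For a small $\alpha\in(0,1/8)$, let $V(s,\xi)$ be the function that is $1$-periodic in $s$ and equals $\wt V(-s/\alpha,\xi)$ for $|s|\le1/2$. Let $G(s)>0$ be the matrix of its quadratic part, and put $g:=\operatorname{diag}(G,1)$. We consider
\begin{equation}\label{ex}
B_\eps=-\eps^2\partial_3^2-V(x_3/\eps,\eps\nabla'),\qquad\nabla':=(\partial_1,\partial_2),
\end{equation}
with condition \eqref{bc}, where $b=0$ and
\begin{equation}\label{sig}
\sigma(x)=-\beta+N(1-x_3).
\end{equation}
The parameters $\alpha$, $\beta$, and $N>\beta>0$ will be chosen in this order.

On the unit sphere, $x_3=\nu_3(x)$. Therefore the substitution $u=e^{Nx_3/\eps}\wt u$ replaces \eqref{sig} by the constant $N-\beta$ and adds $-2N\eps\partial_3-N^2$ to the operator. The result has the form required in Theorem~\ref{thball}. So it suffices to study the problem \eqref{ex}, \eqref{sig}.

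\subsection{The boundary Lagrangian at the pole}
At the point $x^0=(0,0,1)$ we have $\nu=x^0$, $\varkappa_\nu=1$, $Q_{x^0}(\zeta)=-|\zeta|^2/2$, and $\sigma=-\beta$. The phase is $1/\eps$ modulo $1$. The functions $\cL_\nu$ and $\mu:=\mu_{x^0}$ do not depend on $N$.

Let $A(s,\xi)$ be the top of the spectrum of the selfadjoint operator
\[
f\mapsto f''+V(\cdot,\xi)f\quad\text{in }L_2(-\infty,s),\qquad f'(s)=\beta f(s),
\]
and let $q_\xi$ be the kernel of the semigroup it generates. The model medium is invariant under translations in $y'$. Applying its semigroup to the functions $e^{\langle\xi,y'\rangle}f(y_3)$, which the Gaussian bound allows, we get
\[
q_\xi(t,s,s)=\int_{\R^2}\exp\bigl(\langle\xi,y'\rangle-w_s(t,s\nu,s\nu+y')\bigr)\,dy' .
\]
The left-hand side is the Laplace transform of the Weyl spectral measure, whose support is the spectrum. Hence $t^{-1}\ln q_\xi(t,s,s)\to A(s,\xi)$. To the right-hand side we apply Laplace's method, using \eqref{A} and \eqref{Lnu}. This gives
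\begin{equation}\label{leg}
A(s,\xi)=\sup_{v\in\R^2}\bigl(\langle\xi,v\rangle-\cL_\nu(s,v)\bigr).
\end{equation}

For $V=0$, the one-dimensional operator has the simple eigenvalue $\beta^2$ with the eigenfunction $e^{\beta(y_3-s)}$, and the rest of its spectrum is $(-\infty,0]$. Perturbation theory gives, as $\beta\to\infty$,
\begin{equation}\label{pert}
A(s,\xi)=\beta^2+2\beta\int_{-\infty}^sV(y_3,\xi)e^{2\beta(y_3-s)}\,dy_3+O(\beta^{-2})=\beta^2+V(s,\xi)+o(1),
\end{equation}
uniformly in $s\in\R$ and bounded $\xi$.

\subsection{Two values of the phase}

\begin{lemma}\label{ph0}
For any $\alpha$ and all sufficiently large $\beta$, we have $\mu(0)<-\beta^2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the following closed path in $\R^2$. It goes along the first axis from $(-r_2,0)$ to $(r_1,0)$, along a quarter of the circle $|\zeta|=r_1$ to $(0,r_1)$, along the second axis to $(0,r_2)$, and along a quarter of the circle $|\zeta|=r_2$ back to $(-r_2,0)$. Let $e$ be its unit tangent, and let $H(\zeta,\cdot)$ be the support function of the ellipse $\{\wt V(|\zeta|^2/2,\cdot)\le0\}$.

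We estimate $\int_\Gamma H(\zeta,e)\,|d\zeta|$. The diameter of the unit disc contributes $2\kappa$. The other straight parts have total length $4\kappa$ and contribute at most $16\kappa$. For a disc with center $\xi^0$ and radius $6/5$, we have $H=\langle\xi^0,e\rangle+6/5$. So the two arcs contribute $r_1(3\pi/5-2)$ and $r_2(3\pi/5-2)$. Thus
\begin{equation}\label{neg}
\int_\Gamma H(\zeta,e)\,|d\zeta|\le18\kappa-2(2-3\pi/5)<0 .
\end{equation}
After dilation, this says that the support functions of the sets $\{V(-|\zeta|^2/2,\cdot)\le\delta\}$ have a negative integral over $\sqrt\alpha\,\Gamma$ for $\delta=0$. By continuity, the same is true for some $\delta>0$.

By \eqref{leg}, the set $K(s):=\{A(s,\cdot)\le\beta^2\}$ is convex. By \eqref{pert}, for large $\beta$ we have $A(s,\cdot)<\beta^2$ at the minimum point of $V(s,\cdot)$, and $K(s)$ does not meet the curve $\{V(s,\cdot)=\delta\}$. Hence $K(s)\subset\{V(s,\cdot)\le\delta\}$. By \eqref{leg} and convex duality,
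\[
\sup_{\xi\in K(s)}\langle\xi,e\rangle=\inf_{\tau>0}\tau\bigl(\cL_\nu(s,e/\tau)+\beta^2\bigr).
\]
Consequently, the path $\sqrt\alpha\,\Gamma$ can be traversed with piecewise constant speed so that the time integral of $\cL_\nu(-|\zeta|^2/2,\dot\zeta)+\beta^2$ is negative. It remains to use \eqref{mu3}.
\end{proof}

\begin{lemma}\label{ph1}
There exist $\alpha$ and $\eta\in(0,1]$ such that $\mu(1/2)\ge-\beta^2+\eta$ for all sufficiently large $\beta$.
\end{lemma}

\begin{proof}
Let $(r,\phi)$ be polar coordinates in $\R^2$, with unit vectors $e_r,e_\phi$. Let $f(\phi)$ be the median of the three numbers $\langle\xi,e_\phi\rangle$, where $\xi$ runs over the vertices of $\Delta$. Then $f$ is continuous, $|f|\le1$, and $f(\phi+\pi)=-f(\phi)$. Moreover, the line $\{\xi:\langle\xi,e_\phi\rangle=f(\phi)\}$ meets every side of $\Delta$.

The function $W_0:=r\int_0^\phi f$ is single-valued. Its gradient depends only on $\phi$ and satisfies $\langle\nabla W_0,e_\phi\rangle=f(\phi)$ and $|\nabla W_0|^2\le1+\pi^2<16$. Therefore, for each $(\rho,\phi)$, the numbers $q$ with $\wt V(\rho,\nabla W_0+qe_r)<0$ form a nonempty open interval. This interval contains $0$ if $|\rho|\ge1$. By a partition of unity and compactness, there exist a smooth function $q(\rho,\phi)$, vanishing for $|\rho|\ge2$, and a number $\eta\in(0,1]$ such that
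\begin{equation}\label{q}
\wt V\bigl(\rho,\nabla W_0+q(\rho,\phi)e_r\bigr)\le-3\eta .
\end{equation}
They do not depend on $\alpha$.

Let $q_\alpha(s,\phi)$ be the $1$-periodic extension of $q(-s/\alpha,\phi)$ from $|s|\le1/2$. Define $\chi(s,\phi)$ by
\[
\partial_s\chi=-q_\alpha+\alpha\int_\R q(\rho,\phi)\,d\rho,\qquad\chi(1/2,\phi)=0 .
\]
Then $\chi$ is $1$-periodic in $s$, and $|\chi|+|\partial_\phi\chi|\le C\alpha$. Put
\[
s(\zeta):=(1-r^2)/2,\qquad W(\zeta):=W_0(\zeta)+r^{-1}\chi(s(\zeta),\phi).
\]
For $r\le1/2$ we have $q_\alpha(s(\zeta),\phi)=0$, and hence $|\chi|+|\partial_\phi\chi|\le C\alpha r^2$ there. It follows that
\[
\nabla W=\nabla W_0+q_\alpha(s(\zeta),\phi)e_r+O(\alpha)
\]
uniformly in $\zeta\ne0$. In particular, $W$ is Lipschitz on $\R^2$ and of class $C^1$ outside the origin. We set $\nabla W(0):=0$ and note that $V(1/2,0)=-16$.

By \eqref{q}, we can fix $\alpha$ so that $V(s(\zeta),\nabla W(\zeta))\le-2\eta$ for all $\zeta$. By \eqref{leg} and \eqref{pert}, for large $\beta$,
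\[
\cL_\nu(s(\zeta),v)\ge\langle\nabla W(\zeta),v\rangle-\beta^2+\eta .
\]
Along any curve, $\langle\nabla W(\zeta),\dot\zeta\rangle$ is a.e. the derivative of $W(\zeta)$; on the set $\{\zeta=0\}$ both vanish a.e. So the integral of this term over a closed curve is zero, and the lemma follows from \eqref{mu3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thball}}
Fix $\alpha$ and $\eta$ by Lemma~\ref{ph1}. Let $C_1$ be the constant in \eqref{A} for the media with the coefficients \eqref{ex} and $\sigma=0$. It does not depend on $\beta$ or $N$. Fix $\beta$ so that Lemmas~\ref{ph0} and~\ref{ph1} hold and $\beta^2\ge C_1+1$.

For $\eps=1/n$, the phase at $x^0$ is zero. Using the constant curve $\gamma=x^0$ in \eqref{effS}, we obtain from Theorem~\ref{th3}, for any $N$,
\begin{equation}\label{up}
\limsup_{n\to\infty}\lambda_{1/n}\le\mu(0)<-\beta^2 .
\end{equation}

Now let $\eps=1/(n+1/2)$, and take any subsequence along which the phases converge to some $\vartheta$. Let $S^\vartheta$ be the limit action for the coefficient \eqref{sig}, and let $S^-$ be the limit action for $\sigma\equiv-\beta$. The heat kernel decreases as $\sigma$ increases, so $S^\vartheta\ge S^-$. By Lemmas~\ref{rest} and~\ref{ph1}, there exists $h>0$, independent of $N$ and of the subsequence, such that
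\begin{equation}\label{short}
S^-(\tau,x^0,x^0)\ge(-\beta^2+\eta/2)\tau,\qquad0<\tau\le2h .
\end{equation}

The cap $\mathcal U:=\{x\in\partial\cO:\sigma(x)\le0\}$ lies in $\cB(x^0,r)$, where $r:=(2\beta/N)^{1/2}$. Let $N$ be so large that $r\le h$. Outside $\mathcal U$, comparison with $\sigma=0$ shows that $\cL$ and $\cL_b$, and hence $\mu_x$, are at least $-C_1$. Thus $\ell^\vartheta\ge-C_1\ge-\beta^2+\eta/2$ there.

Consider a curve of duration $h$. If it meets $\mathcal U$, let $\tau$ be the time between its first and last visits to $\mathcal U$. By \eqref{B} for $S^-$ and \eqref{short}, the integral of $\ell^\vartheta$ over this time interval is at least
\[
S^-(\tau+r,x^0,x^0)-C_2r\ge(-\beta^2+\eta/2)\tau-(C_2+\beta^2)r,
\]
where $C_2$ does not depend on $N$. For the rest of the time, the curve is outside $\mathcal U$. Therefore
\[
\min_{x,y}S^\vartheta(h,x,y)\ge(-\beta^2+\eta/2)h-(C_2+\beta^2)r .
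\]
We fix $N>\beta$ so large that the right-hand side is at least $-\beta^2h$. Since the subsequence was arbitrary, \eqref{two} gives $\liminf\lambda_{1/(n+1/2)}\ge-\beta^2$. Together with \eqref{up}, this proves the theorem. \qed

\section*{Appendix}
Here we derive Propositions~\ref{kernel} and~\ref{local} from the classical local theory of parabolic equations.

\section{The properties of the heat kernels}\label{s5}

\subsection{Local estimates}
We use the following facts for weak solutions of
\[
\partial_tu=\div(g\nabla u+bu)-\langle a,\nabla u\rangle-cu
\]
with measurable coefficients satisfying \eqref{ell}. On parabolic cylinders of radius at most $1$, solutions satisfy the interior $L_2$--$L_\infty$ estimate and the interior H\"older estimate, and nonnegative solutions satisfy the Harnack inequality \cite{ArS}. The Dirichlet heat kernel of a ball of fixed radius, evaluated at its center at time $1/2$, has a positive lower bound \cite{Ar}. The constants depend only on $d$, $K$, and, in the last statement, the radius.

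The first three estimates hold up to the boundary of a medium. Indeed, let $D=\{y:\langle y,\nu\rangle<\varphi(y')\}$ in a chart, and put
\[
F(y):=\sigma(y'+\varphi(y')\nu)\,(1+|\nabla\varphi(y')|^2)^{1/2}\,\nu .
\]
Then $\int_{\partial D}\sigma uv\,dS=\int_D\langle F,\nabla(uv)\rangle\,dy$ for $v$ supported in the chart. Thus the boundary term is absorbed in $a$ and $b$. After flattening the boundary and reflecting $u$ evenly, we get an interior equation of the same type. The charts can be chosen of a uniform size for all media. The adjoint problem has the same form.

The semigroup $e^{-tB}$ is positive, decreases as $\sigma$ increases, and dominates the Dirichlet semigroup of any subdomain. This follows from the criteria for forms in \cite[Chapter~2]{Ou}. Together with the local estimates, it shows that the kernel $p$ exists and is continuous and positive up to the boundary.

\subsection{Proof of Proposition~\ref{kernel}}
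Below, $C$ depends only on the problem data. Any two points $x,\wt x\in\overline D$ are joined in $\overline D$ by a path of length at most $C|x-\wt x|$. Also, $|D\cap\cB(x,1)|\ge C^{-1}$.

Let $t,\tau\ge1/2$. Divide such a path into $n$ equal steps, where $n$ is of order $\tau+|x-\wt x|^2/\tau$, and give each step the duration $\tau/(2n)$. The Harnack inequality applies to every step and gives
\[
p(t,x,y)\le e^{Cn}p(t+\tau/2,\wt x,y).
\]
Doing the same in the variable $y$, we obtain \eqref{B} for $t,\tau\ge1/2$. To get \eqref{C}, we restrict the integral in
\[
p(t+\tau+2,x,z)=\int_Dp(t+1,x,\wt y)\,p(\tau+1,\wt y,z)\,d\wt y
\]
to $\cB(y,1)$ and apply \eqref{B} to both factors.

Within distance $1$ of $x$ there is a ball of fixed radius contained in $D$. At its center $z$, we have $p(1/2,z,z)\ge C^{-1}$. Now \eqref{B} gives the upper bound in \eqref{A}.

For the lower bound, we use the method of E.~B.~Davies \cite{Da}. Let $\omega$ be a bounded Lipschitz function with $|\nabla\omega|\le k$. The energy estimate and the trace inequality give
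\[
\|e^{\omega}e^{-tB}e^{-\omega}\|_{L_2(D)\to L_2(D)}\le e^{C(1+k^2)t}.
\]
We take $\omega(z)=k\min\{|z-y|,|x-y|\}$ and test this inequality, at time $t+1$, on the indicators of $D\cap\cB(x,1)$ and $D\cap\cB(y,1)$. Using \eqref{B}, we find
\[
p(t,x,y)\le\exp\bigl(C(1+k^2)t-k|x-y|\bigr),\qquad t\ge1 .
\]
The choice $k=|x-y|/(2Ct)$ completes the proof of \eqref{A}.

It remains to check \eqref{D}. Let $\Sigma$ be the sum in \eqref{D}, regarded as a function of $x_1,\dots,x_{N-1}$, and let $m:=\inf\Sigma$. Placing the points evenly on a short path, we see that $m\le C(|x-y|^2/t+t)$. By \eqref{A},
\[
\Sigma\ge(1-T^{-1})m+T^{-1}\Sigma\ge(1-T^{-1})m-CN+\frac1{CT^2}\sum_{i=1}^{N-1}|x_i-x_{i-1}|^2 .
\]
The semigroup property now gives
\[
e^{-w(t,x,y)}=\int_{D^{N-1}}e^{-\Sigma}\,dx_1\cdots dx_{N-1}\le e^{-(1-T^{-1})m+CN}(\pi CT^2)^{d(N-1)/2}.
\]
Hence $m\le w(t,x,y)+m/T+CN\ln T$, and \eqref{D} follows. \qed

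\subsection{Proof of Proposition~\ref{local}}
Suppose that the assertion fails for a sequence of media with $\eta_k\to0$. Denote their domains, operators, and kernels by $D_k$, $B_k$, $p_k$. After shifts by integer vectors and passing to a subsequence, we may assume that $y_k,\wt y_k\to y$, $z_k,\wt z_k\to z$, and $s_k\to s\in\R\cup\{\infty\}$. It suffices to show that, along a further subsequence,
\begin{equation}\label{conv}
p_k(T,y_k,z_k)\to e^{-w_s(T,y,z)} .
\end{equation}
Indeed, the same argument applies to the model media in $\Pi_{s_k}$ and the points $\wt y_k,\wt z_k$, and this gives a contradiction.

The functions $p_k(T,\cdot,\cdot)$ are uniformly bounded and uniformly H\"older continuous up to the boundary. So we may assume that they converge locally uniformly, in the sense that $p_k(T,x_k,\wt x_k)\to p(x,\wt x)$ whenever $x_k\to x$ and $\wt x_k\to\wt x$. Here $p$ is continuous on $\overline\Pi{}_s^2$.

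Let $f\in C_0^\infty(\Pi_s)$, and put $u_k(t):=e^{-tB_k}f$. By the energy estimate, the functions $u_k$ are bounded in $L_\infty((0,2T);L_2(D_k))$ and in $L_2((0,2T);H^1(D_k))$. A subsequence converges to some $u\in L_2((0,2T);H^1(\Pi_s))$. The gradients, extended by zero, converge weakly, and the functions converge locally uniformly up to the boundary for $t>0$.

We pass to the limit in the integral identity for $u_k$, with a test function in $C_0^\infty([0,2T)\times\R^d)$. In the volume terms, we use the uniform convergence of the coefficients. In the boundary term, we use the continuity of $\sigma$ and the $C^1$ convergence of the graphs. The contribution of small $t$ to this term is uniformly small by the trace inequality. Thus $u$ is a weak solution of the model problem in $\Pi_s$ with initial value $f$. Such a solution is unique, so
\[
\int p(x,\wt x)f(\wt x)\,d\wt x=u(T,x)=\int e^{-w_s(T,x,\wt x)}f(\wt x)\,d\wt x .
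\]
Since $f$ is arbitrary, $p=e^{-w_s(T,\cdot,\cdot)}$, and \eqref{conv} follows. \qed

\end{document}
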